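\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\title[The Erd\H os--Koksma--Cassels theorem is sharp]{The optimal exponent in the metric discrepancy theorem of Erd\H os, Koksma and Cassels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(u_k)$ be a sequence of functions on $[0,1]$ whose derivatives have differences that are monotone and bounded away from zero. By a theorem of Erd\H os and Koksma and of Cassels from 1949--50, the discrepancy of $(u_k(x))_{k\le N}$ is $O(N^{-1/2}(\log N)^{5/2+\ve})$ for almost all $x$. We prove that the exponent $5/2$ is best possible. We also show that Baker's exponent $3/2$ cannot be lowered for systems with increasing derivatives, and that Koksma's variance integral, which is $O(N(\log\log N)^2)$ for integer dilates, can be as large as $N(\log N)^2$. The proof perturbs a system of dilates at the stationary points of its exponential sums, so that the harmonics in the Erd\H os--Tur\'an inequality interfere constructively.
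\end{abstract}

\maketitle

\section{Introduction}

Our subject is the distribution modulo $1$, for almost every $x$, of a sequence $(u_k(x))_{k\ge1}$. For an arc $I$ of $\T=\mathbb R/\Z$, put $f_I=\mathbf 1_I-|I|$ and
\[
\Delta_N(x):=\sup_I\Big|\sum_{k=1}^Nf_I(u_k(x))\Big|,
\]
so that $\Delta_N/N$ is the usual discrepancy. A finite or infinite sequence of real functions $u_k\in C^1[0,1]$ is a \emph{Koksma system} if, for some $\delta>0$,
\begin{equation}\label{K}
u_k'-u_\ell'\ \text{ is monotone and }\ |u_k'-u_\ell'|\ge\delta\ \text{ on }[0,1]\qquad(k\ne\ell).
\end{equation}
The basic examples are $n_kx$, with distinct integers $n_k$, and $(1+x)^k$.

Koksma \cite{Ko} proved in 1935 that \eqref{K} implies uniform distribution for almost all $x$. The quantitative form of his theorem was found independently by Erd\H os and Koksma \cite{EK} and by Cassels \cite{Ca} (see also \cite[Ch.~5]{Ha}): every Koksma system satisfies
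\begin{equation}\label{EKC}
\Delta_N(x)\ll N^{1/2}(\log N)^{5/2+\ve}\qquad\text{a.e.}
\end{equation}
The exponent arises as $1+1+\frac12$. One logarithm comes from adding up the harmonics in the Erd\H os--Tur\'an inequality, one from the Rademacher--Menshov treatment of the maximal partial sum, and half a logarithm from the Borel--Cantelli lemma.

In special cases these losses can be avoided. For $u_k=n_kx$ with increasing integers $n_k$, Baker \cite{Ba} removed the second by means of the Carleson--Hunt theorem. For the same systems and a fixed arc, Aistleitner, Berkes and Seip \cite{ABS} removed the first as well, up to powers of $\log\log N$, using GCD sums; their estimate was refined in \cite{LR}. Geometric progressions even obey a law of the iterated logarithm \cite{Ai}. Berkes and Philipp \cite{BP} showed that the last half logarithm is needed. For general Koksma systems we know of no improvement of the exponent in \eqref{EKC}, and of no lower bound with an exponent above $1/2$. Our main result is that all three losses can occur at once.

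\begin{theorem}\label{main}
There is a Koksma system of $C^\infty$ functions such that, for almost all $x$,
\[
\Delta_N(x)\ge \frac{N^{1/2}(\log N)^{5/2}}{(\log\log N)^{7}}
\]
for infinitely many $N$. Thus the exponent $5/2$ in \eqref{EKC} is best possible.
\end{theorem}

We have not tried to optimize the power of $\log\log N$.

Theorem~\ref{main} will be deduced from a transference theorem, which converts any trigonometric polynomial into a Koksma system and gains a full logarithm in doing so. To explain the gain, write $e(t)=e^{2\pi it}$ and consider the dilates $\lambda\exp(n/\lambda)\,e^x$ of $e^x$, where $\lambda$ is a large integer. Poisson summation in $n$ turns the sum of a sawtooth function along this family into a Fourier series in $\lambda x$. Its $l$-th coefficient is essentially
\[
(\lambda/l)^{1/2}\sum_j\frac1j\,e(-\lambda l\,t_{l/j}),
\]
where $t_r=\log r$ is a stationary point. The inner sum is a piece of the series for the Riemann zeta function on the $1$-line, and its phases are tied together by multiplicativity. Condition \eqref{K}, however, survives perturbations that move all the points $t_r$ independently of one another. A very small displacement of $t_r$ gives the corresponding term any phase we like. A somewhat larger one decides at which stage of the summation that term appears.

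The idea of adjusting a convex curve at its points of rational slope goes back to Jarn\'ik \cite{Ja}, and the accumulation of harmonics exploited here is of the kind that produces the logarithm in Huxley's mean square bound for lattice point discrepancy \cite{Hu}. Our use of independent blocks follows \cite{BP}.

Two further results are stated in Section~\ref{s2}. In Section~\ref{s3} we formulate the transference theorem and derive everything from it and from one auxiliary lemma. These two statements are proved in Sections~\ref{s4} and~\ref{s5}. Implied constants are absolute unless they concern a given system.

\section{Ordered systems and Koksma's integral}\label{s2}

Call a Koksma system \emph{ordered} if $u_1'<u_2'<\cdots$. This is the analogue of the hypothesis under which Baker proved $\Delta_N\ll N^{1/2}(\log N)^{3/2+\ve}$ for integer dilates. For those systems it was asked in \cite{ABS} whether one may take $\ve=0$. For ordered Koksma systems one may not.

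\begin{theorem}\label{ordered}
There is an ordered Koksma system of $C^\infty$ functions such that
\[
\limsup_{N\to\infty}\frac{\Delta_N(x)}{N^{1/2}(\log N)^{3/2}}=\infty\qquad\text{a.e.}
\]
\end{theorem}

We do not know whether $3/2$ is the exact exponent for all ordered systems.

The contrast with integer dilates is already visible for a single arc. Consider Koksma's integral and its maximal version,
\[
V_N:=\int_0^1\Big(\sum_{k=1}^Nf_I(u_k(x))\Big)^2dx,\qquad
V_N^*:=\int_0^1\max_{M\le N}\Big(\sum_{k=1}^Mf_I(u_k(x))\Big)^2dx .
\]
For $u_k=n_kx$, G\'al's theorem on GCD sums \cite{Ga} gives $V_N\ll N(\log\log N)^2$. For increasing $n_k$, the Carleson--Hunt-type inequality of \cite{ABS} gives $V_N^*\ll N(\log\log N)^4$, and the exponent $4$ was lowered to $2$ in \cite{LR}.

For a Koksma system with $\delta=1$, the classical bounds are
\begin{equation}\label{var}
V_N\ll N(\log N)^2,\qquad V_N^*\ll N(\log N)^4 .
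\end{equation}
Indeed, by the first derivative test, a sum of $n\le N$ of the functions $e(ju_k)$ has mean square $\ll n(1+j^{-1}\log N)$. The Erd\H os--Tur\'an inequality then gives the first bound, and a dyadic decomposition gives the second. Neither exponent can be reduced.

\begin{theorem}\label{integral}
For infinitely many $N$ there are an ordered Koksma system with $\delta=1$ and an arc for which $V_N\gg N(\log N)^2$. For infinitely many $N$ there are a Koksma system with $\delta=1$ and an arc for which $V_N^*\gg N(\log N)^4(\log\log N)^{-14}$.
\end{theorem}

So the near orthogonality of different harmonics, which GCD sums express in the integer case, has no counterpart under \eqref{K}.

\section{Proof of Theorems \ref{main}--\ref{integral} via transference}\label{s3}

By an \emph{arranged polynomial of length $Q$} we mean a nonempty set of integers $\Xi\subset[0,Q)$, coefficients $|c_\xi|\le1$ for $\xi\in\Xi$, and a map $\kappa:\Xi\to\{1,\dots,K\}$ with $K\le Q$. We put
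\[
P_\tau(y):=\sum_{\kappa(\xi)\le\tau}c_\xi e(\xi y),\qquad P^*:=\max_{\tau\le K}|P_\tau|,\qquad
\rho(H):=\meas\{y\in\T:P^*(y)\ge H\}.
\]
Our test function, with $J=Q^2$, is
\[
f(y):=\sum_{j=1}^Jw_j\sin2\pi jy,\qquad w_j:=\frac{1-j/J}{\pi j}.
\]
It is a Fej\'er mean of $\frac12-\{y\}=\int_0^1f_{[0,a)}(y)\,da$. Hence \emph{$f$ is an average of functions $f_I$}.

\begin{theorem}\label{transfer}
There is an absolute constant $c_0>0$ with the following property. Let $Q$ and $\lambda\ge Q^{600}$ be sufficiently large powers of $2$, and let $N=\lambda\lceil6\log Q\rceil$. For every arranged polynomial of length $Q$ there are random functions $u_1,\dots,u_N\in C^\infty[0,1]$ satisfying
\begin{equation}\label{K2}
|u_k'-u_\ell'|\ge1,\qquad|u_k''-u_\ell''|\ge1\qquad(k\neq\ell),
\end{equation}
such that, for every $x\in[0,1]$ and every $H\ge|\Xi|^{1/2}$,
\begin{equation}\label{tr}
\PP\Big(\max_{M\le N}\Big|\sum_{k=1}^Mf(u_k(x))\Big|\ge c_0H\,(N/|\Xi|)^{1/2}\log Q\Big)\ge c_0\,\rho(H).
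\end{equation}
If $K=1$, the system is ordered, and the maximum may be replaced by its term $M=N$.
\end{theorem}

Note that \eqref{K2} implies \eqref{K} with $\delta=1$. The factor $\log Q$ in \eqref{tr} is the Erd\H os--Tur\'an logarithm. The Rademacher--Menshov logarithm is supplied by part (b) of the next lemma.

\begin{lemma}\label{menshov}
Let $Q$ be a large power of $4$. In each of the following cases there are an arranged polynomial of length $Q$ and a number $H$ such that
\begin{equation}\label{weak}
H^2\rho(H)\gg\Gamma^2|\Xi|,\qquad Q^{1/2}\ll H^2/|\Xi|\le Q:
\end{equation}
\textup{(a)} $K=1$ and $\Gamma=1$; \quad\textup{(b)} $K\le Q$ and $\Gamma=(\log Q)(\log\log Q)^{-7}$.
\end{lemma}

We assume these two statements for the rest of this section.

\begin{proof}[Proof of Theorem \ref{integral}]
Take $\lambda=Q^{600}$, so that $\log N\asymp\log Q$, and a polynomial from Lemma~\ref{menshov}. By \eqref{tr} and \eqref{weak}, the expected mean square over $x$ of the maximum in \eqref{tr} is $\gg N(\log N)^2\Gamma^2$. In case (a) the same holds for the full sum. Fix a realization that attains at least the expected value. Since $f$ is an average of functions $f_I$, Minkowski's inequality gives the same bound for one of them.
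\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ordered}]
We use case (b) of Lemma~\ref{menshov} for Theorem~\ref{main} and case (a) for Theorem~\ref{ordered}. For each large integer $m$, apply the lemma with $Q=4^{\lfloor m/2000\rfloor}$, and put
\[
Y_m:=2^{m/2}m^{3/2}(\log m)^{1/2}\,\Gamma .
\]
Let $\lambda$ be the least power of $2$ for which $N_m=\lambda\lceil6\log Q\rceil$ satisfies
\[
c_0H(N_m/|\Xi|)^{1/2}\log Q\ge Y_m .
\]
By the second part of \eqref{weak}, this forces $\lambda\ge Q^{600}$, and
\[
N_m\asymp2^m\,m\log m\cdot\Gamma^2|\Xi|/H^2,\qquad N_m\le2^m .
\]
The first part of \eqref{weak} now gives $\rho(H)\gg N_m/(2^mm\log m)$.

For each $m$ take $\lfloor2^m/N_m\rfloor$ copies of the random system of Theorem~\ref{transfer}, all copies for all $m$ being independent. We call them the blocks of stage $m$. Say that such a block \emph{succeeds at $x$} if the maximum in \eqref{tr} is at least $Y_m$. For fixed $x$, the success probabilities at stage $m$ add up to $\gg1/(m\log m)$. By the Borel--Cantelli lemma, almost surely infinitely many blocks succeed at $x$. By Fubini's theorem, we can fix a realization for which this is true at almost every $x$.

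List the blocks one after another, stage by stage, and add $B_ie^x$ to every function of the $i$-th block. If the constants $B_i$ increase fast enough, the resulting sequence satisfies \eqref{K2}, and in case (a) it is ordered. Discrepancy is invariant under rotations of $\T$, so the added term does not change the discrepancy of any part of a block.

Suppose that a block of stage $m$ succeeds at $x$. Since $f$ is an average of functions $f_I$, an initial segment of that block has unnormalized discrepancy at least $Y_m$. This segment is the difference of two initial segments of the whole sequence. Hence $\Delta_N(x)\ge Y_m/2$ for some $N\le2^{m+1}$, and $N\ge Y_m/2$ tends to infinity with $m$. Thus, for almost all $x$ and infinitely many $N$,
\[
\Delta_N(x)\gg
\begin{cases}
N^{1/2}(\log N)^{5/2}(\log\log N)^{-13/2}&\text{in case (b),}\\
N^{1/2}(\log N)^{3/2}(\log\log N)^{1/2}&\text{in case (a).}
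\end{cases}
\]
Both theorems follow.
\end{proof}

The functions in Theorems~\ref{main} and~\ref{ordered} may even be taken to be polynomials. Indeed, by \eqref{K2}, changing $u_k$ by at most $2^{-k-2}$ in $C^2[0,1]$ preserves \eqref{K} with $\delta=1/2$, and it changes $\Delta_N$ by $O(\log N)$.

\section{Stationary points and the proof of Theorem \ref{transfer}}\label{s4}

Throughout this section,
\[
J=Q^2,\qquad T=\lceil3\log J\rceil,\qquad N=\lambda T,\qquad\eta=J^{-20},\qquad\lambda\ge J^{300}.
\]
Let $\mathcal R$ be the set of rational numbers in $[1,e^{T+3}]$ with denominator at most $J$. The logarithms of two such numbers differ by at least $e^{-4}J^{-5}>5J^{-6}$. Suppose that for each $r\in\mathcal R$ we are given a point $t_r$ with
\[
|t_r-\log r|\le\eta .
\]
Fix a smooth function $\chi_0$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and define
\[
\sigma(t):=\sum_{r\in\mathcal R}(t_r-\log r)\,\chi_0\big(J^6(t-\log r)\big),\qquad g(t):=\exp(t-\sigma(t)).
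\]
The function $\sigma$ and its first three derivatives are $O(J^{-2})$, and $\sigma$ is constant near each $t_r$. Therefore
\begin{equation}\label{g}
g^{(i)}(t)=(1+O(J^{-2}))e^t\quad(0\le i\le3),\qquad g(t_r)=g'(t_r)=g''(t_r)=r .
\end{equation}
Our system will be an enumeration of the $N$ functions
\[
v_n(x):=\lambda\,g(x+n/\lambda),\qquad\lambda\le n<\lambda+N .
\]
By \eqref{g}, both $v_n'-v_m'$ and $v_n''-v_m''$ are at least $n-m$ when $n>m$. So \eqref{K2} holds, whatever the points $t_r$ are.

\begin{lemma}\label{Bprocess}
Let $x\in[0,1]$ and $1\le j\le J$, and let $I\subset[x+1,x+T+1)$ be an interval. Let $\nu$ be the number of endpoints of $I$ lying within $\lambda^{-2/5}$ of one of the points $t_r$. Then
\[
\sum_{n:\,x+n/\lambda\in I}e(jv_n(x))=e(\tfrac18)\sum_{l:\,t_{l/j}\in I}\Big(\frac\lambda l\Big)^{1/2}e\big(\lambda l(x-t_{l/j})\big)+O\Big(J^8\lambda^{2/5}+\nu\Big(\frac\lambda j\Big)^{1/2}\Big).
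\]
\end{lemma}

\begin{proof}
We use van der Corput's summation formula \cite[Lemma 4.7]{Ti}: if $F'$ is continuous and monotone on $[a,b]$ with range $[\alpha,\beta]$, then
\[
\sum_{a<n\le b}e(F(n))=\sum_{\alpha-1/2<l<\beta+1/2}\int_a^be(F(s)-ls)\,ds+O(\log(\beta-\alpha+2)).
\]
With $F(s)=j\lambda g(x+s/\lambda)$, our sum becomes
\[
\lambda\sum_le(\lambda lx)\int_Ie(\lambda\phi(t))\,dt+O(\log J),\qquad\phi(t):=jg(t)-lt .
\]
There are $O(J^4)$ values of $l$. They all satisfy $r:=l/j\in\mathcal R$, and they include all those with $t_r\in I$. By \eqref{g},
\[
\phi(t_r)=l-lt_r,\qquad\phi'(t_r)=0,\qquad\phi''(t_r)=l .
\]
Moreover $\phi''\ge j/2$ for $t\ge-\eta$, and $\phi'''\ll J^4$ on $I$.

Put $\theta=\lambda^{-2/5}$. By the first derivative test \cite[Lemma 4.2]{Ti}, the part of the integral with $|t-t_r|\ge\theta$ is $O(1/(\lambda\theta))=O(\lambda^{-3/5})$. If $[t_r-\theta,t_r+\theta]\subset I$, then Taylor's formula shows that the remaining part is
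\[
e(-\lambda lt_r)\int_{-\theta}^{\theta}e(\lambda ls^2/2)\,ds+O(J^4\lambda\theta^4)
=\frac{e(\frac18-\lambda lt_r)}{(\lambda l)^{1/2}}+O(J^4\lambda^{-3/5}).
\]
This accounts for every $l$ except those for which $t_r$ is within $\theta$ of an endpoint of $I$. There are at most $\nu$ of these. For each of them the integral is $O((\lambda j)^{-1/2})$ by the second derivative test \cite[Lemma 4.4]{Ti}, and the main term in the lemma is at most $(\lambda/j)^{1/2}$.
\end{proof}

We next use the freedom in the points $t_r$. For $1\le\tau\le K$ set
\[
\mathcal N(x,\tau):=\Big\{\lambda\le n<\lambda+N:\ \Big\{\frac{x+n/\lambda}{\eta}\Big\}<\frac\tau K\Big\},
\qquad a_l:=l^{-1/2}\sum_{\substack{j\le J\\(j,l)=1}}w_j .
\]

\begin{lemma}\label{realize}
For each $l\ge1$ let $k_l\in\{1,\dots,K\}$ and $|z_l|\le1$, with $z_l=0$ unless $J^2\le l<J^3$. The points $t_r$ can be chosen at random so that, for each $x$ and $\tau$, with probability at least $1/2$,
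\begin{equation}\label{real}
\sum_{n\in\mathcal N(x,\tau)}f(v_n(x))=\frac{\lambda^{1/2}}2\,\Imag\Big(e(\tfrac18)\sum_{l:\,k_l\le\tau}a_lz_l\,e(\lambda lx)\Big)+O(N^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=l/j\in\mathcal R$ be in lowest terms. Divide the interval $[i\eta,(i+1)\eta)$, $i\in\Z$, that contains $\log r$ into $K$ equal cells. Take the interval of length $1/(\lambda l)$ centered at the midpoint of the $k_l$-th cell. Choose $t_r$ in it with density
\[
\lambda l\,\big(1+\Real(z_l\,e(\lambda lt))\big),
\]
independently for different $r$. Then
\begin{equation}\label{moments}
\E\,e(-\lambda lt_r)=z_l/2,\qquad\E\,e(-m\lambda lt_r)=0\quad(m\ge2).
\end{equation}
Also $\{t_r/\eta\}<\tau/K$ if and only if $k_l\le\tau$, and the distance from $t_r$ to $(\eta/K)\Z$ is at least $\eta/(3K)>\lambda^{-2/5}$.

The set of $t\in[x+1,x+T+1)$ with $\{t/\eta\}<\tau/K$ consists of $O(T/\eta)$ intervals. Apply Lemma~\ref{Bprocess} to each, multiply by $w_j$, and sum over $j$. Only the two endpoints $x+1$ and $x+T+1$ can contribute to $\nu$. The total error is therefore
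\[
\ll J^{29}\lambda^{2/5}+\sum_jw_j(\lambda/j)^{1/2}\ll\lambda^{1/2}.
\]
At a further cost $O(\lambda^{1/2})$ we may replace the condition $t_r\in[x+1,x+T+1)$ by the same condition on $\log r$, since this affects at most two values of $l$ for each $j$. Grouping the terms by the value of $r$, we find that the left-hand side of \eqref{real} equals
\[
\lambda^{1/2}\,\Imag\Big(e(\tfrac18)\sum_rZ_r\Big)+O(\lambda^{1/2}),\qquad
Z_r:=\sum_{m\le J/j}\frac{w_{mj}}{(ml)^{1/2}}\,e\big(m\lambda l(x-t_r)\big).
\]
Here $r=l/j$ runs over the reduced fractions in $\mathcal R$ with $k_l\le\tau$ and $\log r\in[x+1,x+T+1)$. The last condition is automatic when $z_l\neq0$, because then $\log J\le\log r<3\log J$. So \eqref{moments} gives
\[
\E\sum_rZ_r=\frac12\sum_{l:\,k_l\le\tau}a_lz_l\,e(\lambda lx).
\]
The $Z_r$ are independent and $|Z_r|\ll j^{-1}l^{-1/2}$. Hence their sum has variance $O(\log J)$. As $\lambda\log J\asymp N$, Chebyshev's inequality completes the proof.
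\end{proof}

It remains to choose the $z_l$ and $k_l$. We do so by scattering translates of the given polynomial over the range $J^2\le l<J^3$.

\begin{proof}[Proof of Theorem \ref{transfer}]
Put $W=\sum_jw_j\asymp\log J$. For every prime $p$ we have $\sum_{p\mid j}w_j\le W/p$, so
\begin{equation}\label{al}
W\Big(1-\sum_{p\mid l}\frac1p\Big)\le l^{1/2}a_l\le W .
\end{equation}
The mean of $\sum_{p\mid l}1/p$ over any $Q$ consecutive positive integers below $J^3$ is at most
\begin{equation}\label{mean}
\sum_p\frac1{p^2}+\frac1Q\sum_{p<J^3}\frac1p\le\frac12 .
\end{equation}

Divide $[J^2,J^3)$ into segments $[L,L+2Q)$. In each segment form a random set $\mathcal S\subset[L,L+Q)$ by selecting each integer with probability $1/(2|\Xi|)$. Attach to each integer $s$ a number $\epsilon_s$, uniformly distributed on the unit circle. Finally, take a single uniformly distributed point $y\in\T$. All these choices are independent.

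Fix a segment, an integer $s\in[L,L+Q)$, and $\xi\in\Xi$. Given that $s\in\mathcal S$, let $\pi_{s,\xi}$ be the probability that $s+\xi$ has no other representation in $\mathcal S+\Xi$. Then $\pi_{s,\xi}\ge1/2$. By \eqref{al} and \eqref{mean},
\[
\alpha_{L,\xi}:=\frac1Q\sum_{s=L}^{L+Q-1}\pi_{s,\xi}\,a_{s+\xi}\ge\frac{W}{6L^{1/2}} .
\]
If $l$ has exactly one representation $l=s+\xi$ with $s\in\mathcal S$ and $\xi\in\Xi$, we define
\[
k_l:=\kappa(\xi),\qquad z_l:=\frac{W}{6L^{1/2}\alpha_{L,\xi}}\,\epsilon_s\,c_\xi\,e(\xi y).
\]
For every other $l$ we put $k_l=1$ and $z_l=0$. Thus $|z_l|\le1$. Given these numbers, choose the $t_r$ as in Lemma~\ref{realize}.

Now fix $x$. With probability $\rho(H)$, the point $y$ is such that $|P_\tau(y+\lambda x)|\ge H$ for some $\tau$. Condition on such a point $y$, and fix such a $\tau$. The sum over $l$ in \eqref{real} is $\sum_LX_L$, where $X_L$ is the contribution of the segment starting at $L$. We can write
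\[
X_L=\sum_{s\in\mathcal S}\epsilon_s\,e(\lambda sx)\,U_s ,
\]
where $U_s$ depends on $\mathcal S$ but not on the numbers $\epsilon_{s'}$. The normalization by $\alpha_{L,\xi}$ gives the exact identity
\[
\frac1Q\sum_{s=L}^{L+Q-1}\E(U_s\mid s\in\mathcal S)=\frac W{6L^{1/2}}\,P_\tau(y+\lambda x).
\]
By the Cauchy--Schwarz inequality,
\[
\E|X_L|^2=\frac1{2|\Xi|}\sum_{s=L}^{L+Q-1}\E\big(|U_s|^2\mid s\in\mathcal S\big)\ge\frac{Q}{2|\Xi|}\cdot\frac{W^2H^2}{36L}.
\]
The $X_L$ are independent, their laws are invariant under rotations, and $|X_L|\le2QW/J\le1$. Since $\sum_LQ/L\gg\log J$, the real variable $\Sigma:=\Imag\big(e(\frac18)\sum_LX_L\big)$ satisfies
\[
\E\,\Sigma^2\gg(\log J)^3H^2/|\Xi|,\qquad\E\,\Sigma^4\le3(\E\,\Sigma^2)^2+\E\,\Sigma^2\ll(\E\,\Sigma^2)^2 .
\]
By the Paley--Zygmund inequality, $|\Sigma|\gg(\log J)^{3/2}H/|\Xi|^{1/2}$ with probability bounded below. Since $H\ge|\Xi|^{1/2}$, the main term of \eqref{real} then dominates the error term. Altogether, with probability $\gg\rho(H)$, there is a $\tau$ such that
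\begin{equation}\label{window}
\Big|\sum_{n\in\mathcal N(x,\tau)}f(v_n(x))\Big|\gg H(N/|\Xi|)^{1/2}\log Q .
\end{equation}

If $K=1$, then $\mathcal N(x,\tau)$ contains every $n$, and we list the $v_n$ in their natural order. Otherwise we list them according to the least nonnegative residue of $n$ modulo the integer $\eta\lambda$, breaking ties arbitrarily. The set $\mathcal N(x,\tau)$ consists of those $n$ whose residue lies in a cyclic interval. It is therefore a union of at most two runs of consecutive terms of the list, and the left-hand side of \eqref{window} is at most four times the maximum in \eqref{tr}.
\end{proof}

\section{Arranged polynomials with large partial sums}\label{s5}

It remains to prove Lemma~\ref{menshov}. For (a), take $\Xi=[0,Q)\cap\Z$, $c_\xi=1$ and $H=Q/2$. Then $\rho(H)\ge1/Q$.

For (b), our starting point is a $3$-adic form of Demeter's example for the maximal directional Hilbert transform \cite{De}. Karagulyan \cite{Ka} used that example to show that the Rademacher--Menshov logarithm is attained in $L^2$ by a rearranged trigonometric system. We need a weak-type estimate with bounded coefficients, so we must flatten the example in both variables.

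Let $h$ be a large integer, and put $G=2^h$, $n=2hG$ and $K=3^n$. A \emph{configuration of dimension $d$} consists of:
\begin{itemize}
\item two $d$-dimensional vector spaces over $\F_3$, in duality $(x,\xi)\mapsto x\cdot\xi$;
\item functions $b(x)$ and $c(\xi)$ of $\ell^2$-norm at most $1$;
\item maps $\tau(x)$ and $\kappa(\xi)$ into an ordered set with $K$ elements.
\end{itemize}
Its \emph{value} is
\[
\mathcal V:=3^{-d/2}\Big|\sum_{\kappa(\xi)<\tau(x)}b(x)c(\xi)\,e(x\cdot\xi/3)\Big|.
\]
The Rademacher--Menshov inequality states that, for orthogonal functions $F_1,\dots,F_K$,
\[
\Big\|\max_\tau\Big|\sum_{k\le\tau}F_k\Big|\,\Big\|_2\ll\log(2K)\,\Big\|\sum_kF_k\Big\|_2 .
\]
It follows that
\begin{equation}\label{stable}
\text{changing $b$ or $c$ by $\ve$ in norm changes $\mathcal V$ by $O(\ve hG)$.}
\end{equation}

\medskip\noindent\emph{Step 1: a configuration of value $\gg G$.}
Let $R=\F_3[X]/(X^n)$. We call the coefficients of an element its digits, and order $R$ lexicographically, starting from the constant term, with $0<1<2$. For $a\ne0$, let $v(a)$ be the position of the first nonzero digit, and let $\chi(a)=1$ or $-1$ according as that digit is $1$ or $2$. Put $v(0)=\infty$.

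Both spaces are $R^2$, and $x\cdot\xi$ is the coefficient of $X^{n-1}$ in $x_1\xi_1+x_2\xi_2$. For $k,s\in\{0,h,\dots,(G-1)h\}$ let
\[
A_k:=\{x:v(x_1)=k\le v(x_2)\},\qquad A_s':=\{\xi:v(\xi_2)=s\le v(\xi_1)\}.
\]
Then $|A_k|=|A_k'|=2\cdot3^{2(n-k)-1}$. On these sets define
\[
b(x)=\frac{\chi(x_1)}{(G|A_k|)^{1/2}},\quad x_2=\tau(x)x_1,\qquad
c(\xi)=\frac{\chi(\xi_2)}{(G|A_s'|)^{1/2}},\quad\xi_1=-\kappa(\xi)\xi_2,
\]
where $\deg\tau(x)<n-k$ and $\deg\kappa(\xi)<n-s$. Elsewhere $b$ and $c$ vanish, and $\tau$ and $\kappa$ are arbitrary.

Fix $x\in A_k$ and $s$, and put $a=n-1-k-s$. We have $x_1\xi_1+x_2\xi_2=\xi_2x_1(\tau-\kappa)$. For fixed $\kappa$, consider the sum of $\chi(\xi_2)e(x\cdot\xi/3)$ over all $\xi_2$ with $v(\xi_2)=s$.
\begin{itemize}
\item If $v(\tau-\kappa)>a$, the exponential is constant and the sum vanishes.
\item If $v(\tau-\kappa)<a$, the sum vanishes on varying a later digit of $\xi_2$.
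\item If $v(\tau-\kappa)=a$, the sum equals $i\sqrt3\cdot3^{n-s-1}\chi(x_1)\chi(\tau-\kappa)$.
\end{itemize}
The sum of $\chi(\tau-\kappa)$ over the $\kappa<\tau$ with $v(\tau-\kappa)=a$ is $3^k$ if digit $a$ of $\tau$ equals $1$, and $0$ otherwise. The first alternative holds for one third of the $x\in A_k$. Thus each pair $(k,s)$ contributes
\[
\frac{3^{-n}}{G(|A_k||A_s'|)^{1/2}}\cdot\frac{|A_k|}3\cdot i\sqrt3\cdot3^{n-s-1+k}=\frac{i\sqrt3}{9G}
\]
to the normalized sum. There are $G^2$ pairs, so $\mathcal V=\sqrt3\,G/9$.

\medskip\noindent\emph{Step 2: flattening.}
The nonzero values of $|b|^2$ are given by a function $\beta(x_1)$, proportional to $9^{v(x_1)}$. Likewise, those of $|c|^2$ are given by a function $\gamma(\xi_2)$. We describe an operation that preserves this structure and modifies $\beta$.

Let $\mathcal A$ be an affine subspace of codimension at most $m$, defined by conditions on $x_1$ alone. Write $\mathcal A=\{x:\Lambda x+a=0\}$, where $\Lambda$ is a linear map into the field $\F_{3^m}$ that depends only on $x_1$. Adjoin variables $z,\zeta\in\F_{3^m}$, paired by $\Tr(z\zeta)$. Define $S(\zeta)$ by $x\cdot S(\zeta)=\Tr(\zeta^2\Lambda x)$, and note that $S(\zeta)$ has only a $\xi_1$-component. Put
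\[
B(x,z):=3^{-m}\sum_\zeta e\big(\Tr((\Lambda x+a)\zeta^2+z\zeta)/3\big)
\]
and
\begin{align*}
b'(x,z)&:=b(x)\overline{B(x,z)},&\tau'(x,z)&:=\tau(x),\\
c'(\xi+S(\zeta),\zeta)&:=3^{-m/2}c(\xi)\,e(\Tr(a\zeta^2)/3),&\kappa'(\xi+S(\zeta),\zeta)&:=\kappa(\xi).
\end{align*}
If $x\in\mathcal A$, then $|B(x,z)|^2=\mathbf 1_{z=0}$. Otherwise $B$ is a normalized Gauss sum and $|B(x,z)|^2=3^{-m}$. In both cases $\sum_z|B(x,z)|^2=1$. Summing first over $\zeta$ and then over $z$, we see that the new configuration has the same value as the old one.

The dimension has grown by $m$. The function $\beta$ has been multiplied by $3^{m\mathbf 1_{\mathcal A}-m}$, and $\gamma$ by a constant. The distribution of $x_1$ under the probability $|b|^2$, and that of $\xi_2$ under $|c|^2$, are unchanged. There is a symmetric operation for subspaces defined by $\xi_2$. It translates only $x_2$, and multiplies $\beta$ by a constant.

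Split the first $hG$ digits of $x_1$ into words $W_0,\dots,W_{G-1}$ of length $h$, and put $W_{-1}=0$. Let $q=\lceil4\log_3h\rceil$, and let $W_i^\circ$ consist of the first $q$ digits of $W_i$. Call a dyadic interval $I=\{i_0,\dots,i_1\}$ \emph{left} if it is the left half of a dyadic subinterval of $\{0,\dots,G-1\}$. For every left interval $I$ and every nonzero $\omega\in\F_3^q$, apply the operation with
\[
\mathcal A_{I,\omega}:=\{W_{i_0-1}=0,\ W_{i_1}^\circ=\omega\},\qquad m=2h|I| .
\]

Suppose that $v(x_1)=ih$. Call $x_1$ \emph{good} if $W_{i'}\ne0$ for all $i'>i$, and $W_{i_1}^\circ\ne0$ for every left interval containing $i$. The digits after the first nonzero one are independent and uniform. Hence $x_1$ fails to be good with probability at most $G3^{-h}+h3^{-q}\ll h^{-3}$.

A good $x_1$ lies in exactly one $\mathcal A_{I,\omega}$ for each left interval $I\ni i$, and in no other of these subspaces. The lengths of the left intervals containing $i$ add up to $G-1-i$. So $\beta(x_1)$ is now proportional to $9^{ih}\cdot3^{2h(G-1-i)}$, which does not depend on $i$.

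Treat $\xi_2$ in the same way. Then replace $b$ and $c$ by zero where $x_1$, respectively $\xi_2$, is not good. By \eqref{stable}, the value changes by $O(h^{-1/2}G)$. The left intervals have total length $hG/2$, and $3^q\le3h^4$. We have thus obtained a configuration in which $|b|$ and $|c|$ are constant on their supports, and
\[
\mathcal V\ge G/6,\qquad4hG\le d\ll h^6G .
\]

\medskip\noindent\emph{Step 3: passage to the circle.}
We now attach a wave packet to each point of $\F_3^d$, in the manner of the encoding in \cite{GKP}. Choose dual bases, put $D=d^8$, and define a function of norm $1$ on $\T^d$ by
\[
\psi(t):=\prod_{i=1}^d\sqrt3\,e(Dt_i^2)\,\mathbf 1_{[0,1/3)}(t_i).
\]
Each $y\in\T^d$ is uniquely of the form $x/3+t$, with $x\in\F_3^d$ and $t\in[0,1/3)^d$. For such $y$ and for $\mu\in\Z^d$, set
\[
\tilde b(y):=b(x)\overline{\psi(t)},\quad\tau(y):=\tau(x),\qquad
\tilde c(\mu):=3^{d/2}c(\mu\bmod3)\,\hat\psi(\mu),\quad\kappa(\mu):=\kappa(\mu\bmod3).
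\]
In $L^2(\T^d)$ we have
\[
\sum_{\mu\equiv\xi\ (\mathrm{mod}\ 3)}\hat\psi(\mu)e(\mu\cdot y)=3^{-d}e(x\cdot\xi/3)\,\psi(t).
\]
It follows that $\tilde b$ and $\tilde c$ have norm at most $1$, and that
\begin{equation}\label{torus}
\Big|\int_{\T^d}\tilde b(y)\sum_{\kappa(\mu)<\tau(y)}\tilde c(\mu)e(\mu\cdot y)\,dy\Big|=\mathcal V .
\end{equation}
The estimate \eqref{stable} applies to this expression too.

If $D^{3/4}\le\mu_i\le\frac23D-D^{3/4}$, then comparison with the complete Fresnel integral gives
\[
\Big|\sqrt3\int_0^{1/3}e(Dt^2-\mu_it)\,dt\Big|^2=\frac3{2D}\big(1+O(d^{-2})\big).
\]
These values of $\mu_i$ carry a proportion $1-O(d^{-2})$ of the squared norm in each residue class modulo $3$. Let $\Xi_0$ be the set of $\mu$ in the support of $\tilde c$ that have all their coordinates in this range. Restricting $\tilde c$ to $\Xi_0$ changes it by $O(d^{-1/2})$ in norm, so the left-hand side of \eqref{torus} remains at least $G/7$. On $\Xi_0$, the modulus of $\tilde c$ is constant up to a factor $2$. Therefore the coefficients $c_\mu:=\frac12|\Xi_0|^{1/2}\tilde c(\mu)$ satisfy $|c_\mu|\le1$.

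Let $P_0^*$ be the maximal function of the polynomial $\sum_{\mu\in\Xi_0}c_\mu e(\mu\cdot y)$, arranged by $\kappa$. The modulus of $\tilde b$ is constant on its support $E$, so $|\tilde b|\le|E|^{-1/2}\mathbf 1_E$. Hence
\[
\int_EP_0^*\ge\frac G{14}\,(|\Xi_0||E|)^{1/2}.
\]
On the other hand, if $\meas\{P_0^*\ge H\}\le C^2/H^2$ for all $H$, then $\int_EP_0^*\le2C|E|^{1/2}$. So there is an $H_0$ with
\begin{equation}\label{weak0}
H_0^2\,\meas\{P_0^*\ge H_0\}\gg G^2|\Xi_0| .
\end{equation}
By Fubini's theorem, \eqref{weak0} remains true on some line $y\mapsto y_0+y(1,D,\dots,D^{d-1})$, $y\in\T$. On this line the frequencies become distinct integers in $[0,D^d)$. Note that $K\le D^d$ and $\log D^d\ll h^72^h$.

Given $Q$, put $Q_0=Q^{1/2}$. We can choose $h$ so that $D^d\le Q_0$ and $G\gg(\log Q)(\log\log Q)^{-7}$. Multiply the one-variable polynomial just constructed by
\[
\sum_{0\le j<Q_0}e\big(j(Q_0y+\theta)\big),
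\]
keeping the value of $\kappa$ attached to each original frequency. The result is an arranged polynomial of length $Q$ with $|\Xi|=Q_0|\Xi_0|$. For each $y$, the new factor has modulus at least $Q_0/2$ for a set of $\theta$ of measure at least $1/Q_0$. Hence, for a suitable $\theta$ and $H=H_0Q_0/2$, we have $\rho(H)\ge Q_0^{-1}\meas\{P_0^*\ge H_0\}$. Now \eqref{weak0} gives
\[
H^2\rho(H)\gg G^2|\Xi|,\qquad H^2/|\Xi|\gg Q_0 .
\]
Finally, $\rho(H)>0$ forces $H\le|\Xi|\le Q$, so $H^2/|\Xi|\le Q$. This proves Lemma~\ref{menshov}. \qed

\begin{thebibliography}{99}

\bibitem{Ai} C. Aistleitner, \emph{Quantitative uniform distribution results for geometric progressions}, Israel J. Math. 204 (2014), 155--197.

\bibitem{ABS} C. Aistleitner, I. Berkes and K. Seip, \emph{GCD sums from Poisson integrals and systems of dilated functions}, J. Eur. Math. Soc. 17 (2015), 1517--1546.

\bibitem{Ba} R. C. Baker, \emph{Metric number theory and the large sieve}, J. London Math. Soc. (2) 24 (1981), 34--40.

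\bibitem{BP} I. Berkes and W. Philipp, \emph{The size of trigonometric and Walsh series and uniform distribution mod 1}, J. London Math. Soc. (2) 50 (1994), 454--464.

\bibitem{Ca} J. W. S. Cassels, \emph{Some metrical theorems of Diophantine approximation III}, Proc. Cambridge Philos. Soc. 46 (1950), 219--225.

\bibitem{De} C. Demeter, \emph{Singular integrals along $N$ directions in $\mathbb R^2$}, Proc. Amer. Math. Soc. 138 (2010), 4433--4442.

\bibitem{EK} P. Erd\H os and J. F. Koksma, \emph{On the uniform distribution modulo 1 of sequences $(f(n,\theta))$}, Indag. Math. 11 (1949), 299--302.

\bibitem{Ga} I. S. G\'al, \emph{A theorem concerning Diophantine approximations}, Nieuw Arch. Wiskunde 23 (1949), 13--38.

\bibitem{GKP} D. Gottesman, A. Kitaev and J. Preskill, \emph{Encoding a qubit in an oscillator}, Phys. Rev. A 64 (2001), 012310.

\bibitem{Ha} G. Harman, \emph{Metric Number Theory}, Clarendon Press, Oxford, 1998.

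\bibitem{Hu} M. N. Huxley, \emph{The mean lattice point discrepancy}, Proc. Edinburgh Math. Soc. 38 (1995), 523--531.

\bibitem{Ja} V. Jarn\'ik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. 24 (1926), 500--518.

\bibitem{Ka} G. A. Karagulyan, \emph{On Weyl multipliers of the rearranged trigonometric system}, Sb. Math. 211 (2020); arXiv:2004.01003.

\bibitem{Ko} J. F. Koksma, \emph{Ein mengentheoretischer Satz \"uber die Gleichverteilung modulo Eins}, Compositio Math. 2 (1935), 250--258.

\bibitem{LR} M. Lewko and M. Radziwi\l\l, \emph{Refinements of G\'al's theorem and applications}, Adv. Math. 305 (2017), 280--297.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Clarendon Press, Oxford, 1986.

\end{thebibliography}

\end{document}
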